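\documentclass[]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A short construction of self-similar solutions\\ for dyadic models of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Jeong's theorem that the generalized dyadic models of the Euler equations have self-similar solutions with Kolmogorov's scaling. A shooting argument in one real variable produces a solution whose rescaled profile is monotone, and such a profile converges.
\end{abstract}

\section{Introduction}

The subject of this note is the construction of \textit{self-similar} solutions to the dyadic model
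\begin{equation}\label{eq:model}
\frac{da_j}{dt}=\big(\lambda^{j}a_{j-1}^{2}-\lambda^{j+1}a_{j}a_{j+1}\big)
+\beta\big(\lambda^{j}a_{j-1}a_{j}-\lambda^{j+1}a_{j+1}^{2}\big),\qquad j\ge 0,
\end{equation}
where $\lambda>1$ and $\beta\ge0$ are constants and $a_{-1}\equiv0$.

One thinks of $a_j^2$ as the kinetic energy that an ideal fluid carries in its $j$-th frequency shell, and calls $\sum_j a_j^2$ the energy. For $\beta=0$ this is the model studied by Friedlander, Katz and Pavlovi\'c \cite{FP,KP}. The general system was considered by Kiselev and Zlato\v{s} \cite{KZ}, and Jeong and Li \cite{JL} proved finite-time blow-up for small $\beta$. When $\beta=0$ and the lowest mode is driven by a constant positive force, the non-negative solutions of finite energy converge to a steady state proportional to $\lambda^{-j/3}$ \cite{CFP}. This decay rate is the dyadic form of Kolmogorov's law.

Without a force, the same rate appears in the self-similar solutions
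\begin{equation}\label{eq:ansatz}
a_j(t)=\frac{a_j^*}{t-t_0},\qquad a_j^*=\lambda^{-j}\alpha_j>0 .
\end{equation}
These functions solve \eqref{eq:model} for $t>t_0$ exactly when
\begin{equation}\label{eq:alpha}
\frac{\beta}{\lambda}\alpha_{n+1}^2+\alpha_n\alpha_{n+1}
=\lambda^2\alpha_{n-1}^2+\beta\lambda\alpha_{n-1}\alpha_n+\alpha_n,\qquad n\ge0,
\end{equation}
with $\alpha_{-1}=0$. We read \eqref{eq:alpha} as a recursion, in which $\alpha_{n+1}$ is the unique positive root. Every $\alpha_0>0$ then generates a solution, and the problem is to choose $\alpha_0$ so that this solution decays in $j$. For $\beta=0$ there is exactly one choice.

\begin{theorem*}[Barbato--Flandoli--Morandin \cite{BFM}]
Let $\beta=0$ and $\lambda=2$. Exactly one $\alpha_0>0$ generates a solution \eqref{eq:ansatz} of finite energy. For this solution, $\lambda^{j/3}a_j^*$ has a finite positive limit.
\end{theorem*}

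Jeong \cite[Theorem 1]{J} showed that existence persists for small $\beta$. We reprove his theorem, which is the first assertion below. The additional information comes with the proof.

\begin{theorem}\label{thm:main}
Let $\lambda>1$. There is $\beta_0>0$ such that for every $\beta\in[0,\beta_0)$, some $\alpha_0>0$ generates through \eqref{eq:alpha} a sequence $a_j^*=\lambda^{-j}\alpha_j$ with
\[
\lim_{j\to\infty}\lambda^{j/3}a_j^*=C\in(0,\infty).
\]
In addition, $\lambda^{j/3}a_j^*$ is nondecreasing and $a_j^*=C\lambda^{-j/3}+O(\lambda^{-j})$. For $\lambda=2$ one can take $\beta_0=1/4$.
\end{theorem}

\begin{rem}
The proof in \cite{BFM} uses power series and complex analysis. The proof in \cite{J}, written for $\lambda=2$, builds an invariant curve of a planar map by contraction in a space of Lipschitz graphs, checks a transversal intersection by explicit estimates, and then perturbs in $\beta$. Metta \cite[Section 3]{M} gave a third argument for $\beta=0$. He runs a truncated recursion backwards, passes to a limit by compactness, and tunes the terminal value to recover the boundary condition. His results on self-similar solutions with $\beta>0$ concern, in our normalization, the range $\lambda^{-1}\le\beta\le\lambda^3$. The proof below needs no invariant curve, truncation or compactness. It follows the signs of the increments in the forward recursion.
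\end{rem}

\begin{rem}
For $\beta=0$, two of our ingredients are known. The identity for the increments and the propagation of their signs (Step \ref{st:alt}) have close counterparts in Cheskidov and Friedlander \cite[Theorem 2.2]{CF}, who follow Heywood \cite{H}. There they serve to show that a given steady state of the viscous model is monotone. The monotonicity of the rescaled self-similar profile, and the resulting bound on its increments (Step \ref{st:conv}), appear in Metta's backward construction. Shooting with two disjoint open sets is a classical device. What we add is the use of sign propagation to prove \textit{existence}, and its extension to $\beta>0$ in Lemma \ref{lem:alt}.
\end{rem}

The proof runs as follows. We factor out Kolmogorov's scaling, and say that the resulting sequence has a \textit{descent} at $n$ if its $n$-th term is smaller than the preceding one.
\begin{enumerate}
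\item A descent at $n$ rules out a descent at $n+1$ and forces one at $n+2$. So all descents of a given sequence have the same parity.
\item Each parity occurs for some initial value.
\item Since $(0,\infty)$ is connected, some initial value produces no descent.
\item A sequence with no descent has geometrically decaying increments.
\end{enumerate}
Subsection \ref{sub:zero} carries this out for $\beta=0$. Only the first two steps change when $\beta>0$, and Subsection \ref{sub:positive} supplies them.

\begin{nota}
Throughout, $q=\lambda^{-2/3}\in(0,1)$ and $\gamma=\beta\lambda^{-1/3}$.
\end{nota}

\section{Proof of the Main Theorem}

Put $x_n=q^{n-1}\alpha_n$, so that $\lambda^{n/3}a_n^*=qx_n$. After multiplication by $q^{2n-1}$, the recursion \eqref{eq:alpha} reads
\begin{equation}\label{eq:x}
x_{n+1}(x_n+\gamma x_{n+1})=x_{n-1}(x_{n-1}+\gamma x_n)+q^nx_n,\qquad n\ge0,
\end{equation}
with $x_{-1}=0$. For fixed $\gamma\ge0$, each $x_n$ with $n\ge0$ is a positive continuous function of $x_0\in(0,\infty)$. Let $d_n=x_n-x_{n-1}$. Subtracting $(1+\gamma)x_n^2$ from both sides of \eqref{eq:x}, factoring, and dividing by $x_n$, we get
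\begin{equation}\label{eq:d}
\Big(1+\gamma+\gamma\frac{x_{n+1}}{x_n}\Big)d_{n+1}
+\Big(1+\gamma+\frac{x_{n-1}}{x_n}\Big)d_n=q^n .
\end{equation}
Both coefficients on the left are at least $1$.

\subsection{The Case $\beta=0$}\label{sub:zero}

\begin{step}\label{st:alt}
For every $n\ge1$,
\begin{equation}\label{eq:alt}
d_n<0\quad\Longrightarrow\quad d_{n+1}>0\ \text{ and }\ d_{n+2}<0 .
\end{equation}
Indeed, the first coefficient in \eqref{eq:d} equals $1$ when $\gamma=0$. So $d_n<0$ gives $d_{n+1}>q^n$, and then $d_{n+2}\le q^{n+1}-d_{n+1}<0$.
\end{step}

\begin{step}\label{st:ends}
Some $x_0>0$ gives $d_1<0$, and some $x_0>0$ gives $d_2<0$. Since $x_1=1$ and $x_2=q+x_0^2$, we may take $x_0=2$ and any $x_0<\sqrt{1-q}$, respectively.
\end{step}

\begin{step}\label{st:shoot}
Consider the sets
\[
\mathcal O=\{x_0>0: d_n<0\text{ for some odd }n\ge1\},\qquad
\mathcal E=\{x_0>0: d_n<0\text{ for some even }n\ge2\}.
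\]
They are open by continuity and nonempty by Step \ref{st:ends}. They are also disjoint: at a common point, \eqref{eq:alt} would give $d_n<0$ for all large $n$, whereas it forbids two consecutive negative increments. As $(0,\infty)$ is connected, there is an $x_0>0$ outside $\mathcal O\cup\mathcal E$.
\end{step}

\begin{step}\label{st:conv}
For this $x_0$ all the $d_n$ are nonnegative, so \eqref{eq:d} gives $0\le d_n\le q^n$. Hence $x_n$ is nondecreasing and converges to a finite limit $x_\infty\ge x_0>0$, with $x_\infty-x_n\le q^{n+1}/(1-q)$. Since $a_n^*=q\lambda^{-n/3}x_n$, the conclusions of Theorem \ref{thm:main} hold with $\alpha_0=qx_0$ and $C=qx_\infty$.
\end{step}

\subsection{The Case $\beta>0$}\label{sub:positive}

Steps \ref{st:shoot} and \ref{st:conv} used only continuity, the identity \eqref{eq:d}, and the assertions of Steps \ref{st:alt} and \ref{st:ends}. It is therefore enough to prove these two assertions for small $\gamma>0$.

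We begin with Step \ref{st:ends}. For $n=0$, equation \eqref{eq:x} reads $x_1(x_0+\gamma x_1)=x_0$. Thus $x_1\le1$, and $x_0=2$ still gives $d_1<0$. Next, fix $0<\theta<\sqrt{1-q}$ and take $x_0=\theta^2/(\theta+\gamma)$, for which $x_1=\theta/(\theta+\gamma)$. By \eqref{eq:d} with $n=1$, we have $d_2<0$ if and only if
\begin{equation}\label{eq:small}
(1+\gamma+\theta)\,\frac{\theta(1-\theta)}{\theta+\gamma}>q .
\end{equation}
At $\gamma=0$ the left side is $1-\theta^2>q$, so \eqref{eq:small} holds for all small $\gamma$. When $\lambda=2$ and $\beta\le1/4$, we have $q<0.63$ and $\gamma<1/5$. With $\theta=1/3$, the left side is then $(8+6\gamma)/(9+27\gamma)>23/36>q$.

The next lemma replaces Step \ref{st:alt} and finishes the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:alt}
The implication \eqref{eq:alt} holds for all $n\ge1$ whenever $0\le\gamma\le1/4$.
\end{lemma}

\begin{proof}
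Suppose that $d_n<0$, and put $r=x_{n+1}/x_n$. By \eqref{eq:d},
\begin{equation}\label{eq:have}
(1+\gamma+\gamma r)\,d_{n+1}>q^n ,
\end{equation}
so $d_{n+1}>0$. By \eqref{eq:d} at the index $n+1$, the inequality $d_{n+2}<0$ is equivalent to
\begin{equation}\label{eq:want}
(1+\gamma+1/r)\,d_{n+1}>q^{n+1}.
\end{equation}
If $r\le2$, then $\gamma r\le 1/r$, and \eqref{eq:want} follows from \eqref{eq:have}. If $r>2$, then $d_{n+1}>x_n$. In this case we use \eqref{eq:x} at the index $n-1$, together with $x_n<x_{n-1}$:
\[
q^{n-1}x_{n-1}\le x_n(x_{n-1}+\gamma x_n)\le(1+\gamma)\,x_nx_{n-1}.
\]
Hence $(1+\gamma)d_{n+1}>(1+\gamma)x_n\ge q^{n-1}$, and \eqref{eq:want} holds again.
\end{proof}

\begin{rem}
Uniqueness is not part of Theorem \ref{thm:main}, and we do not treat the local uniqueness for $\beta>0$ mentioned in a remark of \cite{J}. For $\beta=0$, however, the same identities recover the uniqueness statement of \cite{BFM}, for every $\lambda>1$. Here the recursion is $x_{n+1}=q^n+x_{n-1}^2/x_n$.

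First, a descent forces infinite energy. Let $d_n<0$ and let $m$ run through $n,n+2,\dots$, so that $d_m<0<d_{m+1}$. By \eqref{eq:d} we have $d_{m+1}\ge q^m+2|d_m|$ and then $|d_{m+2}|\ge2|d_m|$. Thus $x_{m-1}>|d_m|\to\infty$, while $x_m$ stays bounded because $x_{m+2}\le q^{m+1}+x_m$. It follows that $a^*_{m+1}/a^*_{m-1}=qx_{m+1}/x_{m-1}\ge qx_{m-1}/x_m\to\infty$.

Second, suppose that $(x_n)$ and $(y_n)$ are two solutions without descents and that $x_0<y_0$. Since $x_1=y_1=1$, induction gives $x_n<y_n$ for even $n$ and $x_n\ge y_n$ for odd $n$. So the two positive limits given by Step \ref{st:conv} coincide. But for odd $n$,
\[
y_{n+1}-x_{n+1}\ge\frac{x_{n-1}+y_{n-1}}{x_n}\,(y_{n-1}-x_{n-1})>0,
\]
and the fraction tends to $2$. These differences therefore cannot tend to $0$, a contradiction.
\end{rem}

\end{document}
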